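\documentclass{amsproc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=red]{hyperref}
\usepackage{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\dH{\dim_{\mathcal H}}
\def\R{\mathbb R}

\begin{document}

\title{Falconer distance problem, Gaussians and gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iosevich and Liu showed that, for Cartesian products, the exponent in the
Falconer distance problem can be taken below Wolff's $\frac43$ in the plane
(for factors of unequal dimension, or when one factor is Ahlfors--David
regular), and equal to $\frac{d^2}{2d-1}$ in $\R^d$. We give a short,
self-contained proof of their three theorems. The Mattila integral and
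stationary phase are replaced by the Fourier transform of a Gaussian. The
additive energy theorem of Dyatlov and Zahl is replaced by the observation
that a piece of a regular set can be reflected into each of its gaps.
\end{abstract}

\maketitle

\section{Introduction}

For a compact set $E\subset\R^d$, $d\ge2$, write
$\Delta(E)=\{|x-y|:x,y\in E\}$. The distance problem of Falconer
\cite{Fal85} asks whether $\dH E>\frac d2$ forces the Lebesgue measure
$|\Delta(E)|$ to be positive. Wolff \cite{W99} and Erdo\u{g}an \cite{Erd05}
reached the exponent $\frac d2+\frac13$ by estimating the Mattila integral
\cite{Mat87}. Iosevich and Liu \cite{IL16} went further for Cartesian
products, with the three theorems stated below. They used a weighted Mattila
integral, derived by stationary phase. For regular sets they also used the
additive energy bound of Dyatlov and Zahl \cite{DZ16}, which rests on inverse
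theorems in additive combinatorics. Cladek and Tao \cite{CT21} later proved
that bound by an elementary multiscale argument.

Other routes are now available. M.-Q.~Pham \cite{Pha25} deduced pinned
versions of Theorems \ref{main1} and \ref{mind} from Falconer's estimate
\cite{Fal82} for the exceptional set of projections. That argument stops at
$\alpha>\frac23$ in the setting of Theorem \ref{main2}. The latter theorem
follows, with $\delta=\frac1{24}$, from the much deeper $\frac54$ theorem of
Guth, Iosevich, Ou and Wang \cite{GIOW20}, which has a second proof in
\cite{GLW26}. A proof of the full conjecture was recently given in the
preprint \cite{OAI26}; see also \cite{BIY26,ILLLR26}.

The contribution of this note is therefore the proof, not the exponents. It
uses none of the results above. Its only inputs are Frostman's lemma,
Plancherel's theorem and the Fourier transform of a Gaussian.

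All compact sets below are non-empty. We assume only lower bounds on Hausdorff
dimensions. This covers the hypotheses of \cite{IL16}, since a set of positive
$s$-dimensional Hausdorff measure has dimension at least $s$.

\begin{theorem}\label{main1}
Let $A,B\subset\R$ be compact, with $\dH A\ge s_A$ and $\dH B\ge s_B$. Then
$|\Delta(A\times B)|>0$ provided that
\[
s_A+s_B+\max(s_A,s_B)>2,
\quad\text{or equivalently}\quad
s_A+s_B>\frac43-\frac{|s_A-s_B|}{3}.
\]
\end{theorem}

For factors of equal dimension, the gain over $\frac43$ comes from a
regularity hypothesis on one of them.

\begin{definition}
A compact set $A\subset\R$ is \emph{Ahlfors--David regular} of dimension
$\alpha$, with constant $C\ge1$, if it carries a Radon measure $\nu$ with
\begin{equation}\label{AD}
C^{-1}r^\alpha\le\nu(B(x,r))\le Cr^\alpha
\qquad(x\in A,\ 0<r<1).
\end{equation}
\end{definition}

We take balls to be closed. Open balls give the same condition.

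\begin{theorem}\label{main2}
Let $A\subset\R$ be Ahlfors--David regular of dimension $\alpha$ with constant
$C$, and let $B\subset\R$ be compact with $\dH B\ge\alpha$. Put
$\delta=10^{-5}C^{-8}$. If $\alpha>\frac23-\delta$, then
$|\Delta(A\times B)|>0$.
\end{theorem}

The last statement concerns products with any number of factors.

\begin{theorem}\label{mind}
Let $d\ge2$, and let $A_1,\dots,A_d\subset\R$ be compact with
$\dH A_j\ge s_j$. If $s_1+\dots+s_d>\frac{d^2}{2d-1}$, then
$|\Delta(A_1\times\dots\times A_d)|>0$.
\end{theorem}

\subsection{Acknowledgements}
Several ingredients are borrowed. Koh, T.~Pham and Shen \cite{KPS21} and Li,
Liang and Shen \cite{LLS25} split the squared distances of a product into a
sum and treat one summand as an arbitrary subset of the line. Fourier
transforms of squared distance measures are studied by Fraser and T.~Pham
\cite{FP26}. Estimate \eqref{solid} is the standard solid average, also used
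in \cite{IL16}, and convolving a measure that has Fourier decay with a
Frostman measure is a standard way to bound a sumset from below.

Growth of sumsets of regular sets is known \cite{DZ16,FHY19,CT21}, and for
covering numbers Tyrrell \cite{Tyr26} obtained the optimal dependence on $C$
using Freiman's theorem. Our direct proof of the version needed here draws on
three earlier ideas. Sums of powers of gap lengths go back to Besicovitch and
Taylor \cite{BT54}. Placing sums in the gaps between consecutive elements is
the squeezing argument of discrete sumset theory \cite{RSSS21,HRR22}. Gaining
a large constant from the edges of a regular set, and then iterating, is the
scheme of \cite{CT21}.

\subsection{Outline of the proofs}
\begin{itemize}
\item One Gaussian identity shows that, for compact $F\subset\R^n$ and
$A\subset\R$,
\[
2\dH F+\dH\Delta(A)>n+1\quad\Longrightarrow\quad|\Delta(F\times A)|>0.
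\]
\item Theorems \ref{main1} and \ref{mind} follow from the trivial bound
$\dH\Delta(A)\ge\dH A$.
\item For Theorem \ref{main2} we need only improve this trivial bound slightly
when $A$ is regular. A translate of each gap $G$ of $A$ contains a reflected
piece of $A$, of mass about $|G|^\alpha$, that lies in $A-A$. The sum
$\sum|G|^\alpha$ diverges, and this forces $\dH(A-A)>\alpha$.
\end{itemize}

\section{Proof of Theorem \ref{main1}}

We write $\widehat\mu(\xi)=\int e^{-2\pi ix\cdot\xi}\,d\mu(x)$. A Borel
probability measure $\mu$ is \emph{$s$-Frostman} if
$\mu(B(x,r))\lesssim r^s$ for all $x$ and all $r>0$. By Frostman's lemma
\cite[Theorem 2.7]{Mat15}, the Hausdorff dimension of a compact set is the
supremum of the $s\ge0$ for which it carries such a measure.

\begin{lemma}[Gaussian averages]\label{gauss}
If $\mu$ is an $s$-Frostman measure on $\R^n$, then for all $R>0$ and
$t\in\R$,
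\begin{align}
\int|\widehat\mu(\xi)|^2e^{-\pi|\xi|^2/R^2}\,d\xi&\lesssim R^{n-s},
\label{solid}\\
\left|\iint e^{-\pi(1+2it)|x-y|^2}\,d\mu(x)\,d\mu(y)\right|
&\lesssim(1+|t|)^{\frac n2-s}.\label{decay}
\end{align}
\end{lemma}

\begin{proof}
For $\operatorname{Re}z>0$, the Fourier transform of $e^{-\pi|\xi|^2/z}$ is
$z^{n/2}e^{-\pi z|x|^2}$. By Fubini's theorem,
\begin{equation}\label{identity}
z^{n/2}\iint e^{-\pi z|x-y|^2}\,d\mu(x)\,d\mu(y)
=\int|\widehat\mu(\xi)|^2e^{-\pi|\xi|^2/z}\,d\xi.
\end{equation}
The choice $z=R^2$ gives \eqref{solid}, because
\[
\int e^{-\pi R^2|x-y|^2}\,d\mu(y)
=\int_0^\infty 2\pi u\,e^{-\pi u^2}\mu(B(x,u/R))\,du\lesssim R^{-s}.
\]
Now take $z=1+2it$. Then $\operatorname{Re}(1/z)=|z|^{-2}$, so \eqref{solid}
with $R=|z|$ shows that the right side of \eqref{identity} is
$O(|z|^{n-s})$. Dividing by $|z|^{n/2}$ gives \eqref{decay}.
\end{proof}

\begin{proposition}\label{key}
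Let $F\subset\R^n$ and $A\subset\R$ be compact. If
$2\dH F+\dH\Delta(A)>n+1$, then $|\Delta(F\times A)|>0$.
\end{proposition}

\begin{proof}
Let $X=\{u^2:u\in\Delta(F)\}$ and $Y=\{u^2:u\in\Delta(A)\}$. The set of
squared distances of $F\times A$ is $X+Y$. Squaring is locally bi-Lipschitz on
$(0,\infty)$, so $\dH Y=\dH\Delta(A)$, and it suffices to prove that
$|X+Y|>0$.

Choose an $s$-Frostman measure $\mu$ on $F$ and a $\gamma$-Frostman measure
$\lambda$ on $Y$ with $2s+\gamma>n+1$. Let $\sigma$ be the image of
$e^{-\pi|x-y|^2}\,d\mu(x)\,d\mu(y)$ under the map $(x,y)\mapsto|x-y|^2$. It is
a non-zero finite measure on $X$, and $\widehat\sigma(t)$ is the double
integral in \eqref{decay}. Apply \eqref{decay} to $\mu$ and \eqref{solid} to
$\lambda$. For $R\ge1$ this gives
\[
\int_{R\le|t|\le2R}|\widehat\sigma(t)\widehat\lambda(t)|^2\,dt
\lesssim R^{n-2s}\int_{|t|\le2R}|\widehat\lambda(t)|^2\,dt
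\lesssim R^{n+1-2s-\gamma}.
\]
The exponent is negative. Summing over $R=1,2,4,\dots$ and using Plancherel's
theorem, we see that $\sigma*\lambda$ has an $L^2$ density. Since
$\sigma*\lambda$ is a non-zero measure on $X+Y$, we conclude that $|X+Y|>0$.
\end{proof}

The set $\Delta(A)$ contains the translate $A-\min A$, so
\begin{equation}\label{trivial}
\dH\Delta(A)\ge\dH A.
\end{equation}
To prove Theorem \ref{main1}, we may assume by symmetry that $s_B\ge s_A$.
Then $2\dH B+\dH\Delta(A)\ge2s_B+s_A>2$, and Proposition \ref{key} applies
with $n=1$ and $F=B$. \qed

\section{Proof of Theorem \ref{main2}}

Theorem \ref{main1} covers $\alpha>\frac23$, so we assume that
$\frac12\le\alpha\le\frac23$. We will show that
\begin{equation}\label{growth}
\dH(A-A)\ge\alpha+5\delta.
\end{equation}
The theorem follows at once. Indeed, $A-A=\Delta(A)\cup(-\Delta(A))$, so
$2\dH B+\dH\Delta(A)\ge3\alpha+5\delta>2$, and Proposition \ref{key} applies
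with $F=B$.

By \eqref{AD}, every interval $I$ of length less than $1$ satisfies
\begin{equation}\label{upper}
\nu(I)\le C|I|^\alpha.
\end{equation}
In particular, $\nu$ has no atoms. A \emph{gap} of a compact subset of $\R$ is
a bounded component of its complement. Fix $L=\exp(12000\,C^8)$.

\begin{lemma}[Many gaps]\label{gaps}
Let $a\in A$ and $0<r\le\frac18$, and let $\mathcal G$ be the set of gaps of
$A\cap B(a,r)$ that are longer than $r/L$. Then
\[
\sum_{G\in\mathcal G}|G|^\alpha
\ge\left(\frac{\log L}{288\,C^6}-1\right)r^\alpha\ge40\,C^2r^\alpha.
\]
\end{lemma}

\begin{proof}
For $0<\rho\le r$, let $N(\rho)$ be the number of gaps longer than $\rho$.
Removing them from the convex hull of $A\cap B(a,r)$ leaves $N(\rho)+1$ closed
intervals, some possibly single points. Let $I$ be one of these, and suppose
that $|I|\ge\rho$. Every point of $I$ is within $\rho/2$ of $A$. By
\eqref{AD}, Fubini's theorem and \eqref{upper},
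\[
|I|\,C^{-1}(\rho/2)^\alpha\le\int_I\nu(B(x,\rho))\,dx
\le2\rho\,\nu\bigl(I+[-\rho,\rho]\bigr)\le2\rho\,C(3|I|)^\alpha.
\]
Thus $(|I|/\rho)^{1-\alpha}\le12C^2$. Since $\alpha\le2(1-\alpha)$, it follows
that $\nu(I)\le C|I|^\alpha\le144\,C^5\rho^\alpha$. This bound also holds when
$|I|<\rho$. The intervals together carry the mass
$\nu(B(a,r))\ge C^{-1}r^\alpha$, so
\[
N(\rho)\ge\frac{(r/\rho)^\alpha}{144\,C^6}-1.
\]
Consequently
\[
\sum_{G\in\mathcal G}|G|^\alpha
\ge\int_{r/L}^rN(\rho)\,\alpha\rho^{\alpha-1}\,d\rho
\ge\left(\frac{\alpha\log L}{144\,C^6}-1\right)r^\alpha.
\]
Now use $\alpha\ge\frac12$ and the definition of $L$.
\end{proof}

\begin{lemma}[Filling the gaps]\label{fill}
Let $z\in A-A$ and $0<r\le\frac18$. Then $(A-A)\cap B(z,r)$ contains at least
$2L^\alpha$ points whose mutual distances exceed $4r/L$.
\end{lemma}

\begin{proof}
Write $z=a-b$ with $a,b\in A$, and let $\mathcal G$ be as in Lemma \ref{gaps}.
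Put $\varepsilon=r/L$, and call the intervals
$[j\varepsilon,(j+1)\varepsilon)$, $j\in\mathbb Z$, \emph{cells}.

Let $G=(u,v)\in\mathcal G$, so that $u,v\in A$. By \eqref{AD}, one of the
intervals $(b-|G|,b)$ and $(b,b+|G|)$ has $\nu$-measure at least
$|G|^\alpha/(2C)$. The reflection $y\mapsto u-y$ maps the first interval onto
$G-b$, and the reflection $y\mapsto v-y$ maps the second onto $G-b$. Both
reflections map $A$ into $A-A$. Hence $(A-A)\cap(G-b)$ contains an isometric
copy of a set of $\nu$-measure at least $|G|^\alpha/(2C)$. By \eqref{upper},
it meets at least $|G|^\alpha/(2C^2\varepsilon^\alpha)$ cells.

The intervals $G-b$, $G\in\mathcal G$, lie in $B(z,r)$. They are disjoint and
longer than $\varepsilon$, so a cell meets at most two of them. By Lemma
\ref{gaps}, the number of cells that meet $(A-A)\cap B(z,r)$ is at least
\[
\frac1{4C^2\varepsilon^\alpha}\sum_{G\in\mathcal G}|G|^\alpha\ge10L^\alpha.
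\]
At least a fifth of these cells have their index $j$ in the same residue class
modulo $5$. Choose one point of $(A-A)\cap B(z,r)$ from each of them.
\end{proof}

It remains to iterate. Let $M=\lceil2L^\alpha\rceil$ and $r_k=L^{-k}/8$. By
Lemma \ref{fill}, each interval $B(z,2r_k)$ centered in $A-A$ contains $M$
disjoint intervals $B(z',2r_{k+1})$ centered in $A-A$. Starting from
$B(0,2r_0)$, this produces a Cantor set, which lies in $A-A$ because $A-A$ is
closed. Give each of the $M^k$ intervals of generation $k$ the mass $M^{-k}$.
An interval $I$ with $4r_{k+1}<|I|\le4r_k$ meets at most two of them, so its
mass is at most $2M^{-k}\lesssim|I|^{\log M/\log L}$. Therefore
\[
\dH(A-A)\ge\frac{\log M}{\log L}
\ge\alpha+\frac{\log2}{12000\,C^8}\ge\alpha+5\delta,
\]
which is \eqref{growth}. \qed

\section{Proof of Theorem \ref{mind}}

Let $s=s_1+\dots+s_d$, and order the factors so that $s_d\le s/d$. Put
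$F=A_1\times\dots\times A_{d-1}$. A product of Frostman measures is a Frostman
measure whose exponent is the sum of the exponents, so $\dH F\ge s-s_d$. By
\eqref{trivial},
\[
2\dH F+\dH\Delta(A_d)\ge2s-s_d\ge\frac{2d-1}{d}\,s>d.
\]
Proposition \ref{key} with $n=d-1$ now gives $|\Delta(F\times A_d)|>0$. \qed

\end{document}
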